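\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\len}{len}
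\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\begin{document}
\title{The refined Kolyvagin conjecture at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $p$, W.~Zhang's refinement of Kolyvagin's conjecture predicts that the divisibility index of the Heegner point Kolyvagin system of $E/\Q$ is the $p$-adic valuation of the product of the Tamagawa numbers. We determine this index for $p=2$, in arbitrary rank, for an explicit class containing $100\%$ of elliptic curves. The answer has an extra term coming from the places that ramify in the imaginary quadratic field. We also prove Kolyvagin's structure theorem for $2^\infty$-Selmer groups with no error terms. The analytic input is the recently announced $2$-part of the Birch and Swinnerton-Dyer formula in Selmer corank at most one, which we apply to quadratic twists of $E$.
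\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $E/\Q$ be an elliptic curve of conductor $N$ and minimal discriminant $\Delta$. Let $K$ be an imaginary quadratic field of odd discriminant $D\neq-3$ in which every prime factor of $N$ splits. Fix a parametrization $\varphi:X_0(N)\to E$ sending $\infty$ to $0$, with Manin constant $c_\varphi$. By Gross and Zagier \cite{GZ}, the Heegner point in $E(K)$ is torsion unless $L(E/K,s)$ has a simple zero at $s=1$. In higher rank its role passes to Kolyvagin's derived points $P(n)\in E(K[n])$, where $K[n]$ is the ring class field of conductor $n$. For a prime $p$ there are two basic problems about these points.
\begin{enumerate}
\item \emph{Non-vanishing}: show that the associated $p$-primary cohomology classes are not all zero. This is Kolyvagin's conjecture \cite{Ko}.
\item \emph{Divisibility}: find the largest power of $p$ that divides all of them. For odd $p$, W.~Zhang \cite[Conjecture 4.5]{Zh2} conjectured that under standard hypotheses it is the $p$-part of the Tamagawa product $\Tam(E)$.
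\end{enumerate}
For odd $p$ both problems have been solved in wide generality. For $p=2$, Sun \cite{Sun} has recently obtained non-vanishing, leaving open the divisibility index of the whole system (see Section~\ref{sec:previous}). In this paper we compute that index, and we show that the way it is approached encodes the $2^\infty$-Selmer groups of $E$ and of its twist $E^D$.

\subsection{Divisibility Results}
Throughout we assume:
\begin{itemize}
\item[(H)] $E(\Q)[2]=0$, and there is an odd prime $q$ of multiplicative reduction with $v_q(\Delta)$ odd.
\end{itemize}
This holds for $100\%$ of elliptic curves ordered by height. Put
\begin{equation}\label{eq:t}
\delta=v_2\bigl(\#\pi_0(E(\mathbb R))\bigr)+\sum_{p\mid D}\dim_{\F_2}E(\F_p)[2],\qquad t=v_2\bigl(c_\varphi\Tam(E)\bigr)+\frac{\delta-1}{2}.
\end{equation}
The number $\delta$ is odd, because $\prod_{p\mid D}\bigl(\frac\Delta p\bigr)$ is the sign of $\Delta$.

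For a prime $\ell\nmid 2N$ inert in $K$, let $M(\ell)=v_2(\gcd(\ell+1,a_\ell))$. For $M\geq1$, let $\cN_M$ be the set of squarefree products of such primes with $M(\ell)\geq M$. For $n\in\cN_1$ put $M(n)=\min_{\ell\mid n}M(\ell)$, with $M(1)=\infty$, and
\[
m(n)=\sup\{k\leq M(n): P(n)\in 2^kE(K[n])\}.
\]
A prime $\ell\in\cN_1$ is \emph{scalar} if its Frobenius acts trivially on $E[2]$, and \emph{regular} otherwise. Let $s(n)$ be the number of scalar prime factors of $n$. We call $n$ regular if $s(n)=0$.

\begin{theorem}\label{thm:index}
Assume \emph{(H)}. For every $n\in\cN_1$ we have
\[
m(n)\geq\min\{t+s(n),\,M(n)-2\}.
\]
For every $M\geq t+2$ we have
\[
\min_{n\in\cN_M}m(n)=t.
\]
\end{theorem}

Thus the divisibility index $\lim_{M\to\infty}\min_{n\in\cN_M}m(n)$ equals $t$, whatever the rank of $E(K)$. In particular, the formula for odd $p$ fails at $p=2$ whenever $\delta>1$.

\subsubsection{The structure of Selmer groups}
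Put $E^+=E$ and $E^-=E^D$. By the Cassels--Tate pairing we can write
\[
\Sel_{2^\infty}(E^\pm/\Q)\cong(\Q_2/\Z_2)^{r^\pm}\oplus\bigoplus_{k\geq1}\bigl(\Z/2^{f_k^\pm}\bigr)^2,\qquad f_1^\pm\geq f_2^\pm\geq\dots\geq0.
\]
The finite part is $\Sh(E^\pm)[2^\infty]_{/\mathrm{div}}$, the quotient by the maximal divisible subgroup. Let $\nu(n)$ be the number of prime factors of $n$, and set
\[
m_r=\lim_{M\to\infty}\min\{m(n):n\in\cN_M\text{ regular},\ \nu(n)=r\}\in\Z_{\geq0}\cup\{\infty\}.
\]

\begin{theorem}\label{thm:structure}
Assume \emph{(H)}, and put $\rho=\max\{r^+,r^-\}-1$. Then $m_r=\infty$ for $r<\rho$, and for $r\geq\rho$ we have
\[
m_r=t+\sum_{2k>r+1-r^+}f_k^++\sum_{2k>r+1-r^-}f_k^-.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Assume \emph{(H)}.
\begin{enumerate}
\item If $|r^+-r^-|=1$, then
\[
\#\Sh(E)[2^\infty]_{/\mathrm{div}}\cdot\#\Sh(E^D)[2^\infty]_{/\mathrm{div}}=4^{m_\rho-t}.
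\]
\item If $r^+>r^-$, then $r^+=\rho+1$ and $f_k^+=m_{\rho+2k-1}-m_{\rho+2k}$ for all $k\geq1$. So the derived Heegner points determine the group $\Sel_{2^\infty}(E/\Q)$.
\item The least $r$ with $m_r=t$ is $\max_\pm\dim_{\F_2}\Sel_2(E^\pm/\Q)-1$.
\end{enumerate}
\end{corollary}

\begin{remark}
The proofs rely on the main theorem of the preprint \cite{OAI}, stated as Theorem~\ref{thm:bsd} below. It enters only through Proposition~\ref{prop:base}. We do not treat curves that fail (H). Also, when $M(n)<t+2$, Theorem~\ref{thm:index} says nothing about the last two binary digits of $P(n)$ modulo $2^{M(n)}$. This is why we define the index as a limit over $M$.
\end{remark}

\subsection{Method of Proof}
The usual arguments split cohomology over $K$ into eigenspaces for complex conjugation, which at $p=2$ can cost a factor of $2$ at every step. We instead corestrict each class to $\Q$ once. This attaches to each conductor $n$ two subgroups $S^\pm(n)$ of $H^1(\Q,E[2])$. Following Mazur and Rubin \cite{MR1}, we call $n$ a \emph{core vertex} when these groups are as small as parity allows. We show that $m(n)$ is the same at all regular core vertices.

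To find this constant, we compare Kolyvagin's operator $\bD_\ell=\sum_i i\sigma_\ell^i$ with $\bO_\ell=\sum_{i\text{ odd}}\sigma_\ell^i$. Replacing $\bD_\ell$ by $\bO_\ell$ for the primes dividing some $A\mid n$ turns $P(n)$ into a derived point $P_A(n)$ on the quadratic twist $E^A$. If $A$ and $n$ are both core vertices, the divisibility of $P_A(n)$ follows from the Birch and Swinnerton-Dyer formula for $E^A$ and $E^{AD}$. We construct $n=A_1\cdots A_k$ so that every non-empty subproduct $A_J$ is a core vertex. Since $\bD_\ell\equiv\bO_\ell\pmod2$,
\begin{equation}\label{eq:cubeintro}
\sum_{J\subset\{1,\dots,k\}}(-1)^{|J|}P_{A_J}(n)\in2^kE(K[n]).
\end{equation}
For $k>t$, the $2^k-1$ known terms determine the divisibility of the remaining term $P(n)$. This step is a form of the discrete maximum modulus principle of Kriz and Nordentoft \cite[Section 2.3]{KN}. Such sums over quadratic twists also underlie the induction method of Zhao \cite{Zhao} and Tian \cite{Ti}.

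Finally we descend from an arbitrary conductor to a core vertex, and keep exact track of the divisibility on the way.

\subsection{Previous Results}\label{sec:previous}
For odd $p$, Kolyvagin's conjecture was proved under various hypotheses by W.~Zhang \cite{Zh1}, Sweeting \cite{Sw}, Burungale--Castella--Grossi--Skinner \cite{BCGS} and Lei--Zhao \cite{LZ}, among others. Jetchev \cite{Je} proved divisibility by each individual Tamagawa number. The refined conjecture was proved in many cases with $p>3$ in \cite{Zh1}, in \cite{BCGS}, and by Castella--Sano \cite{CS}. These works use level raising or Iwasawa theory. Li \cite{Li} found an obstruction to the level raising method at $2$. For odd $p$, the structure theorem is due to Kolyvagin \cite{Ko}; see also McCallum \cite{Mc}. Our length computations follow Howard \cite{Ho}.

The closest work is that of Sun \cite{Sun}, who proves non-vanishing of $2$-primary Kolyvagin classes by means of simultaneous quadratic twists. Sun introduces an index built from Tamagawa numbers and local norm indices. As is pointed out there, it governs the classes at certain specially constructed conductors, and is not claimed to be the index of the whole system. Section~\ref{sec:core} is a result of this kind, and we claim no priority for the non-vanishing it implies. We give a full proof because we need the exact constant, under (H), at every regular core vertex. The new results are the lower bound for all conductors in Theorem~\ref{thm:index}, which identifies the index, and the exact formulas of Theorems~\ref{thm:structure} and~\ref{thm:exact}.

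Our control of $2$-Selmer groups adapts the methods of Mazur--Rubin \cite{MR2} and Klagsbrun--Mazur--Rubin \cite{KMR}. The local terms in $\delta$ are the norm indices of Kramer \cite{Kr}.

\subsubsection{Notation}
Until Section~\ref{sec:proofs} we fix $M\geq2$, and put $R=\Z/2^M$ and $\cN=\cN_{M+1}$. We write $\len$ for the length of an $R$-module. We identify $E'[2]$ with $E[2]$ for every quadratic twist $E'$. The \emph{Kummer condition} of $E'$ at a place $v$ is the kernel of the map to $H^1(\Q_v,E')$, and similarly over $K$. For a prime $\ell\in\cN$, let $\fl$ be the prime of $K$ above it.

\section{Selmer Groups and Core Vertices}
In this section we define the groups $S^\pm(n)$ and show that core vertices are plentiful and connected to one another. Heegner points play no role yet.

\subsection{Auxiliary Primes}
\begin{lemma}\label{lem:image}
The representation $G_\Q\to\GL(T_2E)$ is surjective. In a suitable basis, the upper and lower unipotent subgroups are the images of inertia groups at $q$. Moreover, $E(K[n])[2]=0$ for all $n\in\cN_1$.
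\end{lemma}
\begin{proof}
Since $q$ and $v_q(\Delta)$ are odd, Tate uniformization shows that an inertia group at $q$ maps onto the full unipotent group fixing a primitive vector $e_1$. Since $E(\Q)[2]=0$, some Galois conjugate $e_2$ of $e_1$ is independent of $e_1$ modulo $2$. In the basis $e_1,e_2$ we obtain both unipotent subgroups. They generate $\SL_2(\Z_2)$, and the determinant is surjective. Finally, $K[n]/\Q$ is Galois and unramified at $q$, so $E(K[n])[2]$ is a proper submodule of the irreducible module $E[2]$.
\end{proof}

The field $K$ is ramified at a prime not dividing $2N$, so it is not contained in $\Q(E[2^\infty])$. Fix $g\in G_\Q$ acting non-trivially on $K$ and by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on $T_2E$. Call a prime $\ell\nmid2ND$ \emph{auxiliary} if its Frobenius in
\[
L=\Q(E[2^{M+1}],\mu_{8N|D|})
\]
is conjugate to $g$. Auxiliary primes are regular elements of $\cN$, and they are all congruent modulo $8ND$. Hence a product of an even number of them is a square in $\Q_v$ for every $v\mid2ND\infty$.

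\begin{lemma}\label{lem:cheb}
Let $V\subset H^1(\Q,E[2])$ be a finite group of classes unramified at $q$, and let $\psi\in\Hom(V,\F_2)$. There are infinitely many auxiliary primes $\ell$ such that $\loc_\ell|_V$ has kernel $\ker\psi$. In particular, any two non-zero classes unramified at $q$ are both locally non-zero at infinitely many auxiliary primes.
\end{lemma}
\begin{proof}
Suppose that $c\in V$ vanishes on $G_L$. The kernel of $\Gal(L/\Q)\to\GL_2(\Z/2^{M+1})$ is central and $E(\Q)[2]=0$, so $c$ is inflated from $\GL_2(\Z/2^{M+1})$. It defines an affine action of this group on $E[2]$. As $c$ is unramified at $q$, each of the two unipotent subgroups has an affine line of fixed points. These lines are not parallel, so $\SL_2(\Z/2^{M+1})$ has exactly one fixed point. By normality the whole group fixes that point, and $c=0$.

Since $E[2]$ is absolutely irreducible, it follows that the evaluation map $G_L\to\Hom(V,E[2])$ is surjective. So we can choose $h\in G_L$ such that, for all $c\in V$, the image of $c(gh)=c(g)+gc(h)$ in $E[2]/(g-1)E[2]\cong\F_2$ is $\psi(c)$. Take $\ell$ with Frobenius conjugate to $gh$ in the extension of $L$ cut out by $V$. The last claim holds because two non-zero vectors always lie outside a common hyperplane.
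\end{proof}

\subsection{Local Conditions}
We recall the following from \cite[Section 4]{PR} and \cite[Lemma 5.2]{KMR}. Each $H^1(\Q_v,E[2])$ carries a quadratic form $Q_v$ whose bilinear form is the Tate pairing, and $\sum_vQ_v$ vanishes on global classes. The Kummer condition of every quadratic twist is \emph{Lagrangian}: it is its own orthogonal complement, and $Q_v$ vanishes on it. By \cite[Theorem 3.9]{KMR}, the Selmer groups $S,S'$ of two systems of Lagrangian conditions $(L_v),(L'_v)$ satisfy
\begin{equation}\label{eq:parity}
\dim S-\dim S'\equiv\sum_v\dim L_v/(L_v\cap L_v')\pmod2.
\end{equation}
At $q$ the component group has odd order, so the Kummer conditions of $E^+$ and $E^-$ at $q$ are the unramified condition.

Let $\ell\in\cN$ be prime, let $E'$ be a quadratic twist of $E$ with good reduction at $\ell$, and put $W=E'[2^M]$. The Frobenius $F$ at $\ell$ satisfies $F^2=1$ on $W$ and $F=-1$ on $\mu_{2^M}$.
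\begin{itemize}
\item If $\ell$ is regular, then $W$ is free of rank one over $R[F]/(F^2-1)$ by Nakayama's lemma. Put $C=(1-F)W$.
\item If $\ell$ is scalar, write $F=1+2U$ on $T_2E'$. Then $U$ has odd trace and even determinant, so it is diagonalizable. The eigenlines give $W=C'\oplus C$, with $F=1$ on $C'$ and $F=-1$ on $C$.
\end{itemize}
In both cases $C\cong\mu_{2^M}$ and $(1-F)W\subset C$. Let $(\ell)\in H^1(\Q_\ell,\mu_{2^M})$ be the Kummer class of $\ell$. We define
\begin{align*}
H^1_\tr(\Q_\ell,W)&=(\ell)\cup\Hom(\mu_{2^M},C),\\
L_\ell(E')&=\operatorname{im}\bigl(H^1(\Q_\ell,C[2])\to H^1(\Q_\ell,E[2])\bigr).
\end{align*}
The first group is free of rank one over $R$, and restriction to inertia is injective on it.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item $L_\ell(E')$ is Lagrangian, and its intersection with $H^1_\ur(\Q_\ell,E[2])$ has index $2$ in each.
\item The preimage of $H^1_\tr(\Q_\ell,W)$ in $H^1(\Q_\ell,E[2])$ is contained in $L_\ell(E')$, with equality if $\ell$ is regular.
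\item If $\ell$ is regular, then $H^1(\Q_\ell,W)=H^1_\ur\oplus H^1_\tr$, and both summands are isotropic and free of rank one. The maps
\[
H^1(\Q_\ell,E[2])\to H^1(\Q_\ell,W)\to H^1(K_\fl,W)
\]
are injective. The line $L_\ell=L_\ell(E')$ is the Kummer condition of both ramified quadratic twists of $E$ over $\Q_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e'\in C$ have order $4$, put $e=2e'$, and let $\eta$ be the unramified quadratic character of $\Q_\ell$. Let $\chi$ be any character with $\chi^2=1$. On the twist of $E'$ by $\chi\eta$, Galois acts on $e'$ through $\chi$, so the Kummer class of $e$ is $\chi\otimes e$. Hence $Q_\ell$ vanishes on $L_\ell(E')$. The class $\chi\otimes e$ is ramified exactly when $\chi$ is, and $\eta\otimes e$ vanishes exactly when $\ell$ is regular. As $H^1(\Q_\ell,E[2])$ has dimension $2$ for regular $\ell$ and $4$ for scalar $\ell$, this proves (1) and the last claim of (3).

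Let $\ell$ be regular. Then $W$ and $W/W[2]$ are induced modules for $\Gal(K_\fl/\Q_\ell)$, which gives the two injections. We have $H^1_\ur=W/(F-1)W\cong R$, and the quotient by $H^1_\ur$ is $\Hom(\mu_{2^M},C)$. This gives the decomposition. The summand $H^1_\tr$ is isotropic because the Weil pairing is trivial on $C$, and its $2$-torsion is the image of $L_\ell$. This proves (3), and (2) for regular $\ell$. For scalar $\ell$, (2) holds because $H^1(\Q_\ell,C'[2])\to H^1(\Q_\ell,C')$ is injective.
\end{proof}

\subsection{Core Vertices}
\begin{definition}
For $n\in\cN$, let $S^\pm(n)\subset H^1(\Q,E[2])$ be defined by the conditions $L_\ell(E^\pm)$ at $\ell\mid n$ and the Kummer conditions of $E^\pm$ elsewhere. Put $d(n)=\dim S^+(n)+\dim S^-(n)$. We call $n$ a \emph{core vertex} if $d(n)=1$, and then write $z_n$ for the unique non-zero class in $S^+(n)\cup S^-(n)$.
\end{definition}

All these classes are unramified at $q$, so Lemma~\ref{lem:cheb} applies to them.

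\begin{lemma}\label{lem:step}
Let $n\ell\in\cN$ with $\ell$ prime, and let $a$ be a sign.
\begin{enumerate}
\item One of $S^a(n)$ and $S^a(n\ell)$ has index $2$ in the other. Classes in $S^a(n\ell)\setminus S^a(n)$ are ramified at $\ell$.
\item If $\ell$ is regular, then $S^a(n\ell)$ is the smaller group exactly when $\loc_\ell S^a(n)\neq0$.
\item $d(n)$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(1), the intersection of the two groups has index at most $2$ in each, and by \eqref{eq:parity} their dimensions have opposite parity. For regular $\ell$ the intersection is the kernel of $\loc_\ell$. This gives (1) and (2). For (3) it now suffices to take $n=1$. The curves $E^\pm$ have opposite root numbers and no rational $2$-torsion, so the claim follows from the $2$-parity theorem \cite{Mo}.
\end{proof}

Call an auxiliary prime $\ell\nmid n$ \emph{descending} for $n$ if $\loc_\ell$ is non-zero on each of the groups $S^\pm(n)$ that is itself non-zero. Define the \emph{height} of $n$ to be $d(n)$ if both groups are non-zero, and $d(n)+1$ otherwise.

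\begin{lemma}\label{lem:descend}
Any non-zero class in $S^+(n)$ or $S^-(n)$ is locally non-zero at some descending prime. If $n$ is not a core vertex and $\ell$ is descending, then $n\ell$ has smaller height than $n$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:cheb}. If both groups are non-zero, then $d(n\ell)=d(n)-2$. Otherwise the dimensions change from $(d,0)$ to $(d-1,1)$, with $d\geq3$.
\end{proof}

Suppose that $n$ is a core vertex, $\ell\nmid n$ is a regular prime in $\cN$, and $\loc_\ell z_n\neq0$. By Lemma~\ref{lem:step}, $n\ell$ is a core vertex and $z_{n\ell}$ is ramified at $\ell$. We then say that $n$ and $n\ell$ are joined by an \emph{edge}.

\begin{proposition}\label{prop:connected}
Two core vertices $n,n'$ with the same scalar prime factors are joined by a path of edges through multiples of $\gcd(n,n')$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:descend} they have a common multiple that is a core vertex with the same scalar prime factors. So assume $n\mid n'$ with $n\neq n'$, and use induction on $\nu(n'/n)$. If $\loc_\ell z_n\neq0$ for some $\ell\mid n'/n$, replace $n$ by $n\ell$.

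Otherwise $z_{n'}=z_n$. Let $z_n\in S^a(n)$ and choose a prime $\ell\mid n'/n$. The group $S^{-a}(n\ell)$ has order $2$. Choose an auxiliary prime $\ell'\nmid n'$ at which both its generator and $z_n$ are non-zero. Then $(n,n\ell')$ and $(n',n'\ell')$ are edges. Since $S^{-a}(n\ell\ell')=0$ and $z_{n\ell'}\in S^{-a}(n\ell')$, the pair $(n\ell',n\ell\ell')$ is also an edge. Now apply the induction hypothesis to $n\ell\ell'\mid n'\ell'$.
\end{proof}

\subsection{Cubes of Core Vertices}
\begin{proposition}\label{prop:cube}
For every $k\geq1$ there are pairwise coprime $A_1,\dots,A_k\in\cN$, each a product of an even number of auxiliary primes, such that $A_J=\prod_{j\in J}A_j$ is a core vertex for every non-empty $J\subset\{1,\dots,k\}$.
\end{proposition}
We allow $A_j=1$.
\begin{proof}
Suppose that $A_1,\dots,A_{k-1}$ have been chosen. Let $\Sigma$ be the set of places other than $q$ that divide $2NDA_1\cdots A_{k-1}\infty$. Consider the quadratic space $\bH=\bigoplus_{v\in\Sigma}H^1(\Q_v,E[2])$. For a squarefree product $b$ of auxiliary primes outside $\Sigma$, let $Y(b)$ be the group of global classes that lie in $L_\ell$ for $\ell\mid b$ and are unramified at all other places outside $\Sigma$. Let $Z(b)$ and $\Lambda(b)$ be the kernel and image of $Y(b)\to\bH$. By Poitou--Tate duality and $\sum_vQ_v=0$, the subspace $\Lambda(b)$ is Lagrangian.

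\emph{Step 1: every Lagrangian $\Lambda\subset\bH$ equals $\Lambda(b)$ for some $b$ with $Z(b)=0$.}
Let $\ell$ be a new auxiliary prime, and let $c\in Y(b)$ satisfy $\loc_\ell c\neq0$. By global reciprocity, a class $c'\in Y(b\ell)$ pairs non-trivially with $c$ in $\bH$ if and only if $c'$ is ramified at $\ell$. It follows that $Z(b\ell)=Z(b)\cap\ker\loc_\ell$. So by Lemma~\ref{lem:cheb} we can first arrange that $Z(b)=0$.

Suppose then that $\Lambda(b)\neq\Lambda$, and choose $x\in\Lambda\setminus\Lambda(b)$. By Lemma~\ref{lem:cheb}, choose $\ell$ so that the kernel of $\loc_\ell$ on $Y(b)\cong\Lambda(b)$ is the hyperplane $\Pi=\Lambda(b)\cap x^\perp$. Then $Z(b\ell)=0$ and $\Lambda(b\ell)\supset\Pi$. For dimension reasons $Y(b\ell)$ contains a class ramified at $\ell$, so $\Lambda(b\ell)\neq\Lambda(b)$ by the reciprocity above. Exactly two Lagrangians contain $\Pi$, and hence $\Lambda(b\ell)=\Pi+\F_2x$. This has larger intersection with $\Lambda$ than $\Lambda(b)$ has. Repeating the step proves the claim.

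\emph{Step 2: the choice of $\Lambda$.}
Consider an orthogonal sum of two hyperbolic planes with isotropic bases $x_1,x_1'$ and $x_2,x_2'$. The subspace
\begin{equation}\label{eq:cross}
\langle x_1+x_2',\ x_2+x_1'\rangle
\end{equation}
is Lagrangian, and it meets both $\langle x_1,x_2\rangle$ and $\langle x_1',x_2'\rangle$ trivially. Group the prime factors of each $A_j$, $j<k$, in pairs. On each pair take the subspace \eqref{eq:cross} formed from the unramified lines and the lines $L_\ell$.

Let $\bH_0$ be the remaining part of $\bH$, and let $\mathbf L^\pm\subset\bH_0$ be the sum of the Kummer conditions of $E^\pm$. By \eqref{eq:parity} and Lemma~\ref{lem:step}(3), $\mathbf L^+\cap\mathbf L^-$ has odd codimension in $\mathbf L^+$. Write $\bH_0$ as an orthogonal sum of hyperbolic planes, each meeting $\mathbf L^+$ and $\mathbf L^-$ in a line. Where the two lines agree, take the other isotropic line. They differ in an odd number of planes. Group all but one of these in pairs and use \eqref{eq:cross}. In the last plane take the line of $\mathbf L^a$, where $a$ is the sign with $\dim S^a(1)$ odd.

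Let $\Lambda$ be the sum of all these choices, and let $b$ be given by Step 1. For every $J\subset\{1,\dots,k-1\}$, the group $S^\pm(A_Jb)$ is the intersection of $\Lambda$ with its local conditions on $\Sigma$. Hence $\dim S^a(A_Jb)=1$ and $S^{-a}(A_Jb)=0$. Taking $J=\emptyset$, Lemma~\ref{lem:step}(1) shows that $\nu(b)$ is even. So we may put $A_k=b$.
\end{proof}

\section{Twisted Kolyvagin Classes}
In this section we construct Kolyvagin classes for $E$ and for its twists from a single family of Heegner points. The computations are those of \cite{Gr} and \cite{Mc}. We repeat them because $p$ is odd in those references.

\subsection{Norm Relations and Derived Points}
For $n\in\cN_1$, let $y_n\in E(K[n])$ be the Heegner point of conductor $n$, as in \cite[Section 3]{Gr}. We have $\Gal(K[n]/K[1])=\prod_{\ell\mid n}G_\ell$, where $G_\ell=\langle\sigma_\ell\rangle$ is cyclic of order $\ell+1$. It is both the inertia group and the decomposition group of $\fl$ in $K[n]/K$. By \cite[Proposition 3.7]{Gr},
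\begin{equation}\label{eq:euler}
\Tr_\ell y_{n\ell}=a_\ell y_n,\qquad y_{n\ell}\equiv\mathrm{Frob}_\ell\,y_n\quad\text{modulo every prime above }\ell,
\end{equation}
where $\Tr_\ell=\sum_i\sigma_\ell^i$. With sums over $0\leq i\leq\ell$, put $\bD_\ell=\sum i\sigma_\ell^i$ and $\bO_\ell=\sum_{i\text{ odd}}\sigma_\ell^i$. Extend both symbols multiplicatively. Then
\begin{equation}\label{eq:ops}
(\sigma_\ell-1)\bD_\ell=\ell+1-\Tr_\ell,\qquad(\sigma_\ell+1)\bO_\ell=\Tr_\ell,\qquad\sum_i(-\sigma_\ell)^i=\Tr_\ell-2\bO_\ell.
\end{equation}
Kolyvagin's point is $P(n)=\sum_{\gamma\in\mathcal S}\gamma\bD_ny_n$, where $\mathcal S\subset\Gal(K[n]/K)$ is a set of representatives for $\Gal(K[1]/K)$. The number $m(n)$ does not depend on the choices.

Now let $n\in\cN$. For $\ell\mid n$, the field $K[\ell]$ contains $\sqrt{-\ell}$, and $\sigma_\ell$ changes its sign. We may therefore choose $\mathcal S$ to fix all these square roots.

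\begin{definition}
A pair $(A,n)$ is \emph{admissible} if $A\mid n$, $n\in\cN$, $A$ is a product of an even number of auxiliary primes, and $n$ is regular unless $A=1$. For such a pair put
\[
P_A(n)=\sum_{\gamma\in\mathcal S}\gamma\,\bO_A\bD_{n/A}\,y_n.
\]
\end{definition}

Since $\sqrt A\in K[n]$, we may view $P=P_A(n)$ as a point of $E^A(K[n])$. Let $\cH_n$ be the group generated by the conjugates over $K$ of the $y_{n'}$ with $n'\mid n$. By \eqref{eq:euler} and \eqref{eq:ops}, we have $(\gamma-1)P\in2^M\cH_n$ for all $\gamma\in G_K$, where the action is that on $E^A$. By Lemma~\ref{lem:image} there is a unique class
\[
\kappa_A(n)\in H^1(K,E^A[2^M])
\]
that restricts over $K[n]$ to the Kummer class of $P$. If $2^MP'=P$, it is represented by
\begin{equation}\label{eq:cocycle}
\gamma\longmapsto(\gamma-1)P'-\frac{(\gamma-1)P}{2^M},
\end{equation}
where the division takes place in $\cH_n$.

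\begin{proposition}\label{prop:classes}
Let $(A,n)$ be admissible, and put $W=E^A[2^M]$.
\begin{enumerate}
\item $\kappa_A(n)$ satisfies the Kummer condition at every place not dividing $n/A$.
\item If $\ell\mid n/A$, then $\loc_\fl\kappa_A(n)\in(\ell)\cup\Hom(\mu_{2^M},W)$, and
\[
\kappa_A(n)(\sigma_\ell)=\pm F\cdot\kappa_A(n/\ell)(F^2),
\]
where $F$ is the Frobenius at $\ell$.
\item Complex conjugation $\tau$ acts on $\kappa_A(n)$ by a sign. For $A=1$ this sign can be taken to be $\epsilon(-1)^{\nu(n)}$, with $\epsilon$ depending only on $E$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $v\nmid n$ be finite. The image of $\kappa_A(n)$ in $H^1(K_v,E^A)$ is given by an unramified cocycle with values in $\cH_n$. It vanishes if $v\nmid N$. If $v\mid N$, then $E^A\cong E$ over $K_v$. Up to a point of $E(\Q)_{\mathrm{tors}}$, Heegner points lie in the identity component of the N\'eron model; see \cite[III.3.1]{GZ} and the proof of \cite[Proposition 6.2]{Gr}. The unramified cohomology of the identity component vanishes and $\#E(\Q)_{\mathrm{tors}}$ is odd, so the image is again zero.

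Now let $v\mid A$, and let $\chi_A$ be the character of $K(\sqrt A)/K$. Since $2^{M+1}\mid a_\ell$ for $\ell\mid A$, the last identity of \eqref{eq:ops} gives
\begin{equation}\label{eq:flat}
\sum_{\gamma\in\mathcal S}\gamma\prod_{\ell\mid A}\Bigl(\sum_i(-\sigma_\ell)^i\Bigr)\bD_{n/A}y_n=(-2)^{\nu(A)}P^\flat,\qquad P^\flat\equiv P\pmod{2^M\cH_n}.
\end{equation}
For $\ell\mid A$, the group $G_\ell$ acts on the left side through $\chi_A$. As $E(K[n])[2]=0$, it fixes $P^\flat$ as a point of $E^A$. Hence $P^\flat\in E^A(K_\fl)$, and $\loc_\fl\kappa_A(n)$ is its Kummer class.

(2) Write $P=\bD_\ell Q$ and $P_0=P_A(n/\ell)$. We use a tilde for reduction at a fixed prime above $\ell$. Since $G_\ell$ is the inertia group,
\[
\tilde P=\tfrac12\ell(\ell+1)\tilde Q\in2^M\tilde E^A(\F_{\ell^2}).
\]
So $\loc_\fl\kappa_A(n)$, which is a homomorphism $G_{K_\fl}\to W$, factors through $G_\ell$. The corresponding totally ramified extension of $K_\fl$ has $\ell$ as a norm, and $-1$ is a $2^M$th power in $K_\fl$. Its subextension of degree $2^M$ is therefore $K_\fl(\ell^{1/2^M})$. This proves the first claim.

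Let $a'=\pm a_\ell$ be the trace of $F$ on $E^A$. Evaluate \eqref{eq:cocycle} at a lift of $\sigma_\ell$ to inertia and reduce. By \eqref{eq:euler} and \eqref{eq:ops},
\[
\kappa_A(n)(\sigma_\ell)=\pm\Bigl(\frac{a'}{2^M}-\frac{\ell+1}{2^M}F\Bigr)\tilde P_0.
\]
On the other hand, $P_0\in E^A(K_\fl)$ and $F^2-1=a'F-(\ell+1)$, so
\[
\kappa_A(n/\ell)(F^2)=\Bigl(\frac{a'}{2^M}F-\frac{\ell+1}{2^M}\Bigr)\tilde P_0.
\]
The relation follows since $F^2\tilde P_0=\tilde P_0$.

(3) By \cite[Proposition 5.3]{Gr} and its proof, $\tau y_n\in\epsilon\gamma y_n+E(\Q)_{\mathrm{tors}}$ for some $\gamma\in\Gal(K[n]/K)$. Conjugation by $\tau$ inverts $\Gal(K[n]/K)$. It thus fixes $\bO_\ell$ and sends $\bD_\ell$ to $-\bD_\ell$ modulo $\ell+1$. The claim follows because $\#E(\Q)_{\mathrm{tors}}$ is odd.
\end{proof}

\subsection{Corestriction to the Rationals}
Let $(A,n)$ be admissible. Put $W_A^+=E^A[2^M]$ and $W_A^-=E^{AD}[2^M]$. Let $X_A^\pm(n)\subset H^1(\Q,W_A^\pm)$ be defined by $H^1_\tr$ at the primes dividing $n/A$ and by the Kummer conditions elsewhere. Since $E(\Q)[2]=0$, we have $H^1(\Q,W_A^\pm)[2]=H^1(\Q,E[2])$. Recall that $A$ is a square at all $v\mid2ND\infty$. So Lemma~\ref{lem:local} gives
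\begin{equation}\label{eq:socle}
X_A^\pm(n)[2]\subset S^\pm(n),\quad\text{with equality if $n$ is regular}.
\end{equation}
The group on the right does not depend on $A$.

Let $a$ be the sign in Proposition~\ref{prop:classes}(3). Define $c_A(n)\in H^1(\Q,W_A^a)$ to be the corestriction of $\kappa_A(n)$. It restricts to $2\kappa_A(n)$. For $w\in\Hom(\mu_{2^M},W_A^a)$, the local corestriction of $(\ell)\cup w$ is $(\ell)\cup((1-F)\circ w)$, which lies in $H^1_\tr$. Hence
\[
c_A(n)\in X_A^a(n).
\]
Write the order of $c_A(n)$ as $2^{M-u_A(n)}$. If $c_A(n)\neq0$, we call its multiple of order $2$ its \emph{leading class}; this lies in $S^a(n)$. We omit $A$ from the notation when $A=1$. Restriction to $K[n]$ is injective and $E(K[n])/2^M$ is free over $R$, so
\begin{equation}\label{eq:um}
u(n)=\min\{m(n)+1,M\}.
\end{equation}

\begin{corollary}\label{cor:relation}
Let $(A,n)$ and $(A,n\ell)$ be admissible, with $\ell$ prime. Let $o$ be the order of the restriction of $c_A(n\ell)$ to inertia at $\ell$.
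\begin{enumerate}
\item If $\ell$ is regular, then $o$ is the order of $\loc_\ell c_A(n)$.
\item If $\ell$ is scalar, then $o$ divides the order of $2c(n)$.
\item If $n$ and $n\ell$ are joined by an edge, then $u_A(n)=u_A(n\ell)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:classes}(2), $o$ is the order of the restriction of $c_A(n)$ to $K_\fl$. With Lemma~\ref{lem:local}(3), this gives (1). In case (2) the unramified cocycle $c=c(n)$ satisfies $c(F^2)=(1+F)c(F)$. This is twice the $C'$-component of $c(F)$, and that component depends only on the class of $c$. This gives (2).

For (3), the only possible leading classes of $c_A(n)$ and $c_A(n\ell)$ are $z_n$ and $z_{n\ell}$. The first is non-zero at $\ell$ and the second is ramified at $\ell$. So the two orders in (1) are the orders of $c_A(n\ell)$ and $c_A(n)$ themselves.
\end{proof}

\section{Divisibility at Core Vertices}\label{sec:core}
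In this section we compute $u(n)$ at the regular core vertices, first for twists of small rank and then for $E$ itself.

\subsection{Twists of Rank Zero and One}
We use the following result.

\begin{theorem}[\cite{OAI}]\label{thm:bsd}
Let $E'/\Q$ be an elliptic curve whose $2^\infty$-Selmer group has corank $r\leq1$. Then the analytic and algebraic ranks of $E'$ equal $r$, the group $\Sh(E')$ is finite, and
\[
\frac{L^{(r)}(E',1)\,(\#E'(\Q)_{\mathrm{tors}})^2}{\Omega(E')\operatorname{Reg}(E')\Tam(E')\,\#\Sh(E')}
\]
is a rational number of $2$-adic valuation zero. Here $\Omega(E')=\int_{E'(\mathbb R)}|\omega_{E'}|$ for a N\'eron differential $\omega_{E'}$.
\end{theorem}

\begin{proposition}\label{prop:base}
Let $M\geq t+2$. Let $(A,n)$ be admissible, with $A$ and $n$ both regular core vertices. Then $u_A(n)=t+1$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:connected} and Corollary~\ref{cor:relation}(3), we may take $n=A$. By \eqref{eq:socle}, the groups $S^\pm(A)$ are the $2$-Selmer groups of $E^A$ and $E^{AD}$. They have dimensions $0$ and $1$ in some order, so Theorem~\ref{thm:bsd} applies to both curves. A finite Tate--Shafarevich group has even $2$-rank. Hence both have odd order, and the ranks are $0$ and $1$. Let $x$ generate the Mordell--Weil group of rank one modulo torsion. Since $E^A(K)\otimes\Z_2$ is free of rank one, $\tau$ acts on it by a sign, and so $x$ generates it.

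Put $y=\sum_{\gamma\in\Gal(K[A]/K)}\chi_A(\gamma)\gamma y_A\in E^A(K)$ and $\|\omega_E\|^2=\int_{E(\mathbb C)}|\omega_E\wedge\overline{\omega_E}|$. The character $\chi_A$ is a primitive ring class character of conductor $A$, and $L(E,\chi_A,s)=L(E^A,s)L(E^{AD},s)$. The Gross--Zagier formula in the form of \cite[Theorem 1.1]{CST} reads
\[
L'(E,\chi_A,1)=\frac{\|\omega_E\|^2}{c_\varphi^2A\sqrt{|D|}}\,\hat h_K(y).
\]
Here $\hat h_K$ is the N\'eron--Tate height over $K$, so that $\hat h_K(x)$ is twice the regulator over $\Q$.

The integers $A$ and $AD$ are squarefree, prime to $N$, and congruent to $1$ modulo $4$. So the N\'eron differentials of the two twists are $\omega_E/\sqrt A$ and $\omega_E/\sqrt{AD}$. Both twists are isomorphic to $E$ at the primes dividing $N$. At each further bad prime $p$, the reduction has type $\mathrm I_0^*$ and the Tamagawa number is $\#E(\F_p)[2]$. Therefore
\begin{align*}
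\Omega(E^A)\,\Omega(E^{AD})&=\#\pi_0(E(\mathbb R))\,\frac{\|\omega_E\|^2}{A\sqrt{|D|}},\\
\Tam(E^A)\Tam(E^{AD})&=4^{\nu(A)}\Tam(E)^2\prod_{p\mid D}\#E(\F_p)[2].
\end{align*}
Comparing with Theorem~\ref{thm:bsd}, we obtain
\[
v_2\bigl(\hat h_K(y)/\hat h_K(x)\bigr)=2v_2(c_\varphi\Tam(E))+2\nu(A)+\delta-1=2(t+\nu(A)).
\]
By \eqref{eq:flat}, $\kappa_A(A)$ is the Kummer class of $y/(-2)^{\nu(A)}$, which is $2^t$ times a generator of $E^A(K)\otimes\Z_2$. Thus $2\kappa_A(A)$ has order $2^{M-t-1}$.
\end{proof}

\subsection{The Untwisted Classes}
\begin{theorem}\label{thm:core}
For every $M\geq2$ and every regular core vertex $n\in\cN$, we have $u(n)=\min\{t+1,M\}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:connected}, Corollary~\ref{cor:relation}(3) and \eqref{eq:um}, it suffices to find one regular core vertex with $m(n)=t$. The groups $S^\pm(n)$ do not depend on $M$, so we may enlarge $M$ and assume $M\geq t+2$.

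Apply Proposition~\ref{prop:cube} with $k=t+1$, and put $n=A_1\cdots A_k$. Let $z$ be the image of $z_n$ in $H^1(K[n],E[2^M])$. It has order $2$ by Lemma~\ref{lem:image}. For $J\neq\emptyset$, Proposition~\ref{prop:base} and \eqref{eq:socle} give $2^{M-t-2}c_{A_J}(n)=z_n$. Restricting to $K[n]$, we find that the Kummer class of $2^{M-t-1}P_{A_J}(n)$ is $z$. On the other hand, $\bD_{A_j}\equiv\bO_{A_j}\pmod2$, and so
\[
\sum_J(-1)^{|J|}P_{A_J}(n)=\sum_{\gamma\in\mathcal S}\gamma\prod_{j=1}^k(\bD_{A_j}-\bO_{A_j})\,y_n\in2^{t+1}E(K[n]).
\]
Multiply by $2^{M-t-1}$ and take Kummer classes. The class of $2^{M-t-1}P(n)$ is then $(2^k-1)z=z$. Hence $P(n)$ has order $2^{M-t}$ in $E(K[n])/2^M$, that is, $m(n)=t$.
\end{proof}

Taking $M$ large, we see that at a regular core vertex the sign $\epsilon(-1)^{\nu(n)}$ is the sign $a$ with $\dim S^a(n)$ odd. Both signs change with each prime factor of $n$, so they agree for all $n$. We denote this sign by $a(n)$.

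\section{Divisibility at Arbitrary Conductors}
We now pass from core vertices to general conductors, and then deduce the results of the introduction.

\subsection{The Lower Bound}
\begin{theorem}\label{thm:lower}
For every $n\in\cN$ we have $u(n)\geq\min\{t+1+s(n),M\}$.
\end{theorem}
\begin{proof}
We use induction on $s(n)$, and may assume $c(n)\neq0$. Let $\ell$ be a descending prime at which the leading class of $c(n)$ is non-zero. Then $\loc_\ell c(n)$ has the same order as $c(n)$, so $u(n\ell)\leq u(n)$ by Corollary~\ref{cor:relation}(1). By Lemma~\ref{lem:descend} we may therefore assume that $n$ is a core vertex. If $s(n)=0$, we conclude by Theorem~\ref{thm:core}.

Otherwise let $\ell\mid n$ be scalar, and put $a=a(n)$. Since $S^{-a}(n)=0$, the group $S^{-a}(n/\ell)$ has order $2$. Choose an auxiliary prime $\ell'\nmid n$ at which both its generator and $z_n$ are non-zero, and put $n'=n\ell'$. Then $(n,n')$ is an edge, so $u(n')=u(n)$. Also $S^{-a}(n'/\ell)=0$, so the leading class $z_{n'}$ of $c(n')$ is ramified at $\ell$. By Corollary~\ref{cor:relation}(2), the order of $c(n')$ divides that of $2c(n'/\ell)$. Thus $u(n)\geq\min\{u(n'/\ell)+1,M\}$, and the induction hypothesis applies to $n'/\ell$.
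\end{proof}

\subsection{An Exact Formula}
In this subsection all conductors are regular.

\begin{lemma}\label{lem:square}
Let $n\in\cN$ and $a=a(n)$. There are $R$-modules $B^\pm(n)$ with
\[
X^a(n)\cong R\oplus B^a(n)^2,\qquad X^{-a}(n)\cong B^{-a}(n)^2.
\]
If $n\ell\in\cN$ with $\ell$ prime, then for each sign
\begin{equation}\label{eq:split}
\len\loc_\ell X^\pm(n)+\len\loc_\ell X^\pm(n\ell)=M.
\end{equation}
\end{lemma}
\begin{proof}
Fix a sign and drop it from the notation. By Lemmas~\ref{lem:cheb} and~\ref{lem:step}, some regular multiple $n_0\in\cN$ of $n$ has $S(n_0)=0$, and so $X(n_0)=0$. Relax the local conditions at the primes dividing $n_0$. By Poitou--Tate duality, the resulting module embeds in $\bigoplus_{\ell\mid n_0}(H^1_\ur\oplus H^1_\tr)$ as its own orthogonal complement. It meets $\bigoplus H^1_\tr$ trivially, so it is the graph of a map $\Theta:\bigoplus H^1_\ur\to\bigoplus H^1_\tr$. The Tate pairing is symmetric, so in dual bases $\Theta$ is a skew-symmetric matrix.

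Since $M(\ell)\geq M+1$ for $\ell\mid n_0$, the same construction works with $2^{M+1}$ in place of $2^M$. It gives a skew-symmetric lift of $\Theta$ to $\Z/2^{M+1}$. So $\Theta$ has zero diagonal. Now $X(n)$ is the kernel of the principal submatrix of $\Theta$ indexed by the primes dividing $n_0/n$. The kernel of an alternating matrix over $R$ has the form $B^2$ or $R\oplus B^2$, and \eqref{eq:socle} determines which form occurs.

For \eqref{eq:split}, relax $X(n)$ at $\ell$ only. Its image $\Lambda$ in $H^1_\ur\oplus H^1_\tr\cong R\oplus R$ is its own orthogonal complement. Write $\Lambda\cap H^1_\ur=2^\alpha R$. Then $\Lambda$ projects onto $2^{M-\alpha}H^1_\tr$. An element $(x,2^{M-\alpha})\in\Lambda$ is orthogonal to itself, so $2x\in2^\alpha R$. Hence $\Lambda\cap H^1_\tr$ has length $\alpha$ or $\alpha-1$, and the left side of \eqref{eq:split} is $M$ or $M-1$. The two localization maps have the same kernel. So the left side has the parity of $\len X(n)+\len X(n\ell)$, which is that of $M$ by the first part.
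\end{proof}

Put $\lambda(n)=\len B^+(n)+\len B^-(n)$. Let $a=a(n)$, and identify $H^1_\ur$ and $H^1_\tr$ with $R$. Define $0\leq\alpha,\beta\leq M$ by $\loc_\ell X^a(n)=2^\alpha R$ and $\loc_\ell X^{-a}(n\ell)=2^\beta R$. By \eqref{eq:split}, passing from $n$ to $n\ell$ changes $\len X^a$ by $2\alpha-M$ and $\len X^{-a}$ by $M-2\beta$. Thus
\begin{equation}\label{eq:lambda}
\lambda(n\ell)=\lambda(n)+\alpha-\beta,\qquad\beta=\len\loc_\ell X^{-a}(n).
\end{equation}
Put $H=\lfloor M/2\rfloor$, and write $x\approx x'$ if $\min\{x,H\}=\min\{x',H\}$.

\begin{theorem}\label{thm:exact}
For every regular $n\in\cN$ we have $u(n)\approx t+1+\lambda(n)$.
\end{theorem}
\begin{proof}
Let $v:R\to\{0,\dots,M\}$ be the truncated valuation. We first note a consequence of the formula at a given $n$: for any homomorphism $\psi:X^{a(n)}(n)\to R$ with image $2^\beta R$,
\begin{equation}\label{eq:functional}
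v(\psi(c(n)))\approx t+1+\lambda(n)+\beta.
\end{equation}
Indeed, if $t+1+\lambda(n)\geq H$, then $u(n)\geq H$ and both sides are at least $H$. Otherwise $u(n)=t+1+\lambda(n)<H$. Write $X^{a(n)}(n)=R\xi\oplus B^2$, where $2^{\lambda(n)}B=0$. The order of $c(n)$ exceeds $2^{\lambda(n)}$, so its $\xi$-coordinate has valuation $u(n)$. Also $\psi(B^2)\subset2^HR$, so $v(\psi(\xi))\approx\beta$. This proves \eqref{eq:functional}.

We now use induction on the height of $n$. At a core vertex $\lambda(n)=0$, and Theorem~\ref{thm:core} applies. Otherwise let $\ell$ be any descending prime. The formula holds at $n\ell$. By Corollary~\ref{cor:relation}(1), \eqref{eq:functional} at $n\ell$, and \eqref{eq:lambda},
\[
v(\loc_\ell c(n))=v(\loc_\ell c(n\ell))\approx t+1+\lambda(n\ell)+\beta=t+1+\lambda(n)+\alpha.
\]
We apply this to two choices of $\ell$ provided by Lemma~\ref{lem:descend}. If $c(n)\neq0$, take $\ell$ at which its leading class is non-zero. The left side is then $u(n)$, and so
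\[
\min\{u(n),H\}\geq\min\{t+1+\lambda(n),H\}.
\]
This is also clear if $c(n)=0$. Next let $\xi\in X^{a(n)}(n)$ have order $2^M$, and take $\ell$ at which $2^{M-1}\xi$ is non-zero. Then $\alpha=0$, and $u(n)\leq v(\loc_\ell c(n))$ gives the opposite inequality.
\end{proof}

\subsection{Proofs of Main Results}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:index}]
The inequality is trivial if $M(n)\leq2$. Otherwise apply Theorem~\ref{thm:lower} and \eqref{eq:um} with $M=M(n)-1$, or with $M$ large if $n=1$. In particular, $m(n)\geq t$ whenever $M(n)\geq t+2$. For every $M\geq t+2$, Lemma~\ref{lem:descend} provides a regular core vertex in $\cN_{M+1}\subset\cN_M$. It has $m(n)=t$ by Theorem~\ref{thm:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Theorem~\ref{thm:exact} and \eqref{eq:um}, we must minimize $\lambda(n)$ over regular $n\in\cN$ with $\nu(n)=r$, for $M$ large. By the \emph{invariants} of a finite $R$-module we mean the lengths of its cyclic factors, in decreasing order and followed by zeros. Since $X^\pm(1)=\Sel_{2^\infty}(E^\pm/\Q)[2^M]$, the invariants of $B^\pm(1)$ are
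\begin{equation}\label{eq:invariants}
\underbrace{M,\dots,M}_{\lfloor r^\pm/2\rfloor},\ f_1^\pm,\ f_2^\pm,\ \dots
\end{equation}

The module $X^\pm(n\ell)$ contains a submodule of $X^\pm(n)$ with cyclic quotient. So the $i$th invariant of $X^\pm(n\ell)$ is at least the $(i+1)$st invariant of $X^\pm(n)$. With $a=a(n)$, Lemma~\ref{lem:square} turns this into two termwise inequalities:
\begin{itemize}
\item the invariants of $B^a(n\ell)$ are at least those of $B^a(n)$;
\item the invariants of $B^{-a}(n\ell)$ are at least those of $B^{-a}(n)$ with the first one deleted.
\end{itemize}
Both are equalities for a suitable $\ell$. To see this, take an element of maximal order in each non-zero $X^\pm(n)$. By Lemma~\ref{lem:cheb}, choose $\ell$ at which their multiples of order $2$ are non-zero. In \eqref{eq:lambda} we then have $\alpha=0$, and $\beta$ is the first invariant of $B^{-a}(n)$. Comparing total lengths forces equality.

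Hence the minimum of $\lambda(n)$ is the sum of what remains of the two sequences \eqref{eq:invariants} after $r$ deletions. The deletions alternate between the sequences, starting with the one for which $r^\pm$ is even. The sequence with sign $\pm$ thus loses its first $\lfloor r^\pm/2\rfloor+\lfloor(r+1-r^\pm)/2\rfloor$ terms. If $r<\rho$, a term equal to $M$ remains, and $m_r=\infty$. If $r\geq\rho$, the remaining terms are the $f_k^\pm$ with $2k>r+1-r^\pm$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (1), both sums in Theorem~\ref{thm:structure} run over all $k\geq1$ when $r=\rho$. For (2), recall that $r^+$ and $r^-$ have opposite parity. So for $r\geq\rho$ the difference $m_r-m_{r+1}$ is the single term $f_k^\pm$ with $2k=r+2-r^\pm$. For (3), use $\dim\Sel_2(E^\pm/\Q)=r^\pm+2\,\#\{k:f_k^\pm>0\}$.
\end{proof}

\end{document}
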